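\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremcit}{Theorem}
\renewcommand{\thetheoremcit}{\Alph{theoremcit}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}

\begin{document}
\title[Brezis--Nirenberg problem in dimension six]{The exact number of nodal radial solutions to the Brezis--Nirenberg problem in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

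\begin{abstract}
We study the radial solutions with $m\ge2$ nodal zones of $-\Delta u=|u|u+\la u$ in the unit ball of $\mathbb R^6$, with Dirichlet boundary conditions. We prove that for every $m$ they form a curve with exactly one turning point. This gives their number and their radial Morse index for every $\la$. As a consequence we remove the nondegeneracy assumption from the blow-up analysis of Amadori, Gladiali, Grossi, Pistoia and Vaira, and we correct its sign and constants.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\mathbb R^6$. In this dimension the critical problem of Brezis and Nirenberg \cite{BN} reads
\begin{equation}\label{1}
\begin{cases}-\Delta u=|u|u+\la u&\text{in }B,\\ u=0&\text{on }\partial B,\end{cases}
\end{equation}
with $\la>0$. Let $\mu_m$ be the $m$-th radial Dirichlet eigenvalue of $-\Delta$ in $B$. A positive solution exists exactly for $\la\in(0,\mu_1)$, and it is unique and radially nondegenerate \cite{BN,Sri}.

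For $m\ge2$ the radial solutions with $m$ nodal zones form a branch which bifurcates from $\mu_m$. Its behaviour at infinity is as follows.

\begin{theoremcit}[\cite{ABP,IP,AGGPV}]
For every $m\ge2$ there is a unique $\bar\la=\bar\la(m)$ at which \eqref{1} has a radial solution $u^{m-1}$ with $m-1$ nodal zones and $u^{m-1}(0)=-\bar\la/2$. If $u_\la$ are radial solutions with $m$ nodal zones and $u_\la(0)\to\infty$, then $\la\to\bar\la$ and $u_\la\to u^{m-1}$ in $C^1_{\rm loc}(\bar B\setminus\{0\})$.
\end{theoremcit}

Castro and Kurepa \cite{CK} studied the geometry of the branches bifurcating from zero and from infinity, and proved that the set of radial solutions is bounded for each $\la$. The blow-up rates were addressed by Amadori, Gladiali, Grossi, Pistoia and Vaira \cite[Theorem 1.3]{AGGPV}. For $m>2$ their theorem assumes that $u^{m-1}$ is nondegenerate, and it leaves open the sign of $1+2v_0(0)$, where $v_0$ is the radial solution to
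\begin{equation}\label{v0}
-\Delta v_0-(2|u^{m-1}|+\bar\la)v_0=u^{m-1}\ \text{ in }B,\qquad v_0=0\ \text{ on }\partial B.
\end{equation}
Blow-up in general domains of $\mathbb R^6$ is considered in \cite{PV,LVWW}. For the position of the radial branches in dimensions $4$ and $5$ see \cite{GG,AGGS}.

Two questions remain.

\smallskip
{\em Question 1. How many radial solutions with $m$ nodal zones does \eqref{1} have for a given $\la$?}

\smallskip
{\em Question 2. Is $u^{m-1}$ always nondegenerate, and what is the sign of $1+2v_0(0)$?}

\smallskip
We answer both for every $m$. Throughout, solutions are normalized by $u(0)>0$ unless another sign is specified. Nondegeneracy and Morse index refer to the space of radial functions.

\begin{theorem}\label{T1}
For every $m\ge2$ there is $\la^*=\la^*(m)\in(0,\bar\la)$ such that the number of radial solutions to \eqref{1} with $m$ nodal zones is exactly
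\[
\begin{cases}
0&\text{if }\la<\la^*\text{ or }\la\ge\mu_m,\\
1&\text{if }\la=\la^*\text{ or }\bar\la\le\la<\mu_m,\\
2&\text{if }\la^*<\la<\bar\la.
\end{cases}
\]
These solutions form a smooth curve with a single turning point, which is quadratic and lies at $\la^*$. All the other solutions on the curve are nondegenerate. Their Morse index is $m$ on the arc which bifurcates from $\mu_m$, and $m+1$ on the unbounded arc.
\end{theorem}

\begin{theorem}\label{T2}
For every $m\ge2$ the solution $u^{m-1}$ is nondegenerate and $1+2v_0(0)>0$. Let $u_\la$ be radial solutions to \eqref{1} with $m$ nodal zones and first zero $r_\la$. If $\|u_\la\|_\infty\to\infty$, then $\la\to\bar\la$ from below, and
\begin{equation}\label{rates}
\|u_\la\|_\infty=\frac{128\,\bar\la^3}{(1+2v_0(0))^2}\,\frac{1+o(1)}{(\bar\la-\la)^2},\qquad
r_\la=\frac{\sqrt{3(1+2v_0(0))}}{\bar\la}\,(1+o(1))\,(\bar\la-\la)^{\frac12}.
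\end{equation}
\end{theorem}

\begin{remark}
The exponents in \eqref{rates} are those of \cite[Theorem 1.3]{AGGPV}, but the constants and the sign of $\la-\bar\la$ are not. The difference comes from two slips in the reduced energy of \cite[Section 4]{AGGPV} (arXiv version).

First, the term $I_4$ is correctly computed there as a positive multiple of $(\la-\bar\la)(\bar v_0(0)-\frac12)$, with $\bar v_0=-v_0$. In the final formula the last factor is replaced by $1-2\bar v_0(0)$. Second, a factor $\frac16$ from $\int r^5dr$ is lost in $I_5$, so that $\frac{11}9$ should be $\frac{16}9$. With these changes that computation also leads to \eqref{rates}. Our proof does not use it.
\end{remark}

As usual in exact multiplicity problems (see \cite{KLO} for positive solutions), we show that the branch turns in the same direction at every degenerate solution. The difficulty is that the cubic integral which decides the direction changes sign from zone to zone.

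We parametrize the branch by the first zero, and regard the Cauchy data there as a plane curve. An integral identity shows that this curve is strongly concave. We then transport it through the other zones, using a Liouville transformation and a Pr\"ufer angle. A turning point in the wrong direction would force the initial concavity to be smaller than it is. All estimates are independent of $m$. The numerical inequalities below use only elementary arithmetic and tabulated values of Bessel functions.

Section \ref{s2} collects known facts and some estimates on Bessel functions. Section \ref{s3} deals with the first nodal zone and Section \ref{s4} with the others. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s5}.

\section{Known facts and preliminary remarks}\label{s2}

For $a>0$ let $u=u(r;a)$ solve
\begin{equation}\label{ivp}
u_{rr}+\tfrac5r u_r+u+|u|u=0,\qquad u(0)=a,\quad u_r(0)=0.
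\end{equation}
Then $|u|\le a$, and by Sturm comparison $u$ has infinitely many simple zeros $R_1(a)<R_2(a)<\dots$. Set $\la_m(a)=R_m(a)^2$. We have $\la_m(a)<\mu_m$ and $\la_m(0^+)=\mu_m$.

The radial solutions to \eqref{1} with $m$ nodal zones are exactly the functions $\la u(\sqrt\la|x|;a)$ with $\la=\la_m(a)$. Since $\partial_au(R_m)=-u_r(R_m)R_m'(a)$, such a solution is degenerate if and only if $\la_m'(a)=0$. Also $\bar\la(m)=\la_{m-1}(\frac12)$.

By Han's theorem (\cite{Han}, see also \cite[Section 2]{AGGPV}), the positive solution to \eqref{1} satisfies $\la\|u\|_\infty\to1152$ as $\la\to0$. Equivalently,
\begin{equation}\label{han}
aR_1(a)^4\to1152\qquad\text{as }R_1(a)\to0.
\end{equation}

Throughout we write $s=r^2$ and $t=\log r$. With the Bessel functions $J_2,Y_2$ we define
\[
g=\frac\pi2\big(J_2(r)^2+Y_2(r)^2\big),\qquad \vp=\frac1g,\qquad \om=-\frac{g_t}{2g},\qquad\theta=\int_{-\infty}^t\vp\,dt.
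\]
Thus $\tan\theta=-J_2/Y_2$, and the Bessel equation gives
\begin{equation}\label{erm}
\om_t=\om^2+s-4-\vp^2.
\end{equation}
We regard functions of $r$ also as functions of $\theta$. For such functions a prime denotes $d/d\theta=g\,d/dt$. We set
\[
G=g^{5/2},\qquad \ell=-\frac{G'}G=5\om g,\qquad \fa=-\frac{\ell'}{\ell^2},\qquad\fb=\frac{\ell''}{\ell^3}.
\]
The tables in \cite[Chapter 9]{AS} give $\sqrt{\mu_1}<5.14$ and, to four decimals,
\begin{equation}\label{tab}
\begin{array}{c|cccccc}
r&1.2&1.3&1.5&2&2.5&3\\\hline
\vp&0.3926&0.4855&0.6898&1.2589&1.8486&2.4297\\
\om&1.3605&1.2906&1.1648&0.9338&0.7943&0.7092\\
\theta&0.1255&0.1605&0.2440&0.5192&0.8635&1.2521
\end{array}
\end{equation}

\begin{lemma}\label{bes}
\begin{enumerate}
\item[(i)] $\om$ is decreasing and $\frac12\le\om\le2$. Hence $G$, $\ell$ and $r\ell$ are decreasing, $\vp/r$ is increasing, $\vp$ is concave in $\theta$, and $\log\vp$ is concave in $t$.
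\item[(ii)] $\frac25\le\fa\le\frac58$ and $\fb\ge\frac65\fa-\frac4{25}$.
\item[(iii)] For $r\ge1.2$ we have $G\le\frac4{33}\fa\ell^2$, and $(1.84-\om)g$ is decreasing.
\item[(iv)] For $r\le1.2$ we have $\vp^2\le0.075s^2$ and $0.22s\le2-\om\le s(5-s)/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Nicholson's formula \cite[\S13.73]{W} states that $g=\frac4\pi\int_0^\infty K_0(2r\sinh z)\cosh 4z\,dz$. Hence
\[
(-\partial_t)^ig=\frac4\pi\int_0^\infty K_0(2\xi)F_i(\xi/r)\frac{d\xi}\xi,\qquad F_{i+1}=z\frac{dF_i}{dz},
\]
where $F_i(z)=zN_i(y)(1+y)^{-5/2}$, $y=z^2$, and
\begin{align*}
N_0&=1+10y+25y^2+24y^3+8y^4=(1+y)^2(1+8y+8y^2),\\
N_1&=1+25y+80y^2+88y^3+32y^4=(1+y)(1+24y+56y^2+32y^3),\\
N_2&=1+70y+280y^2+336y^3+128y^4.
\end{align*}

The second derivative of $\log(y+c)$ with respect to $\log y$ is at least $\min(c,1/c)$ times that of $\log(1+y)$. The roots of the quadratic and cubic factors above are all negative. The quadratic has a root in $(-1,-\frac12)$. The cubic has roots in $(-1,-0.6)$ and in $(-1.1,-1)$, and $0.6+1/1.1>\frac32$. So $F_0$ and $F_1$ are log-convex in $\log z$, and therefore $g$ and $-g_t$ are log-convex in $t$. Together with $N_0\le N_1\le4N_0$ and $\vp'=2\om$, this gives (i).

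Since $N_2-5N_1+4N_0\le0$, we have
\begin{equation}\label{gtt}
g_{tt}\le-5g_t-4g.
\end{equation}
Thus $\fa=\frac25gg_{tt}/g_t^2\in[\frac25,\frac58]$. Moreover
\[
\fb=\tfrac25\fa+\tfrac4{25}g^2g_{ttt}/g_t^3\ge\tfrac25\fa+\fa^2\ge\tfrac65\fa-\tfrac4{25}.
\]
This is (ii).

For $r\ge1.2$, \eqref{gtt} gives $((1.84-\om)g)_t\le(1.32\om-2)g<0$. The other claim in (iii) means $g_{tt}\ge3.3g^{3/2}$. From $F_0\ge z+\frac{15}2z^3$ and $F_2\ge9F_0-8z$ we get
\[
g\ge\frac{1+\varsigma}r,\qquad g_{tt}\ge9g-\frac8r,\qquad\text{where }\varsigma=\frac{15}{8r^2}\le1.31.
\]
Here $g\le2.55$, and $9g-3.3g^{3/2}$ is increasing in that range. So it is enough that
\[
\frac{(1+9\varsigma)^4}{\varsigma(1+\varsigma)^6}\ge\frac8{15}(3.3)^4=63.24\ldots
\]
The minimum of the left side on $(0,1.31]$ is attained at $\varsigma=(10-\sqrt{73})/27$ and exceeds $65$.

For $r\le1.2$ we have $1\le\om\le2$, so \eqref{tab} gives $0.035s^4\le\vp^2\le0.075s^2$. By \eqref{erm} and (i), $4(2-\om)\ge4-\om^2\ge s-\vp^2\ge0.88s$. Finally $2-\om-s(5-s)/8$ is negative at $r=1.2$. At any zero with $r<1.2$, its $t$-derivative would be
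\[
\frac s4-\frac{s^2(5-s)^2}{64}+\vp^2\ge\frac s{64}(16-25s+10s^2)>0.
\]
So it is negative on $(0,1.2]$.
\end{proof}

\section{The first nodal zone}\label{s3}

We write
\[
\rho=R_1(a),\qquad X=\rho^2,\qquad b=-\rho u_r(\rho),\qquad\eta=1-b/2.
\]
The proof below recovers the known fact that $R_1'<0$. So $\rho\in(0,\sqrt{\mu_1})$ is a smooth parameter, and we may define
\[
d=-\frac{\rho b_\rho}b,\qquad\kappa=2-d,\qquad K=\kappa^2-\rho\kappa_\rho+X-4.
\]

\begin{proposition}\label{first}
We have $0<b<2$ and $d>0$, and $\eta=X/12+o(X)$ as $\rho\to0$. Moreover:
\begin{enumerate}
\item[(i)] if $\rho\ge1.2$, then $b\le1.81$ and $d\ge0.16$;
\item[(ii)] if $\rho\le1.2$, then $0.11X\le d\le0.19X$ and $K\ge0.64X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Integrals without limits are taken over $(0,\rho)$ with respect to $r^5dr$.

\smallskip
\emph{Step 1: identities.} The Pohozaev identity gives $\int u^2=\frac12b^2X^2$, and integrating \eqref{ivp} gives $\int(u+u^2)=bX^2$. Thus $\int u=b\eta X^2$ and $0<\eta<1$.

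Let $\mathcal L=\Delta+1+2u$, and let $\Psi$ be the regular radial solution to $\mathcal L\Psi=1$ with $\Psi(0)=0$. Since $\mathcal L(ru_r+2u+1)=1$, we have
\[
w:=(2a+1)\partial_au=ru_r+2u+1-\Psi.
\]
Differentiating the equations of $u$ and $\Psi$ in $r$, we find
\[
\big(r^5u_r^2(-\Psi_r/u_r)_r\big)_r=2r^5u_r^2\Psi.
\]
As $\Psi\sim r^2/12$ at $0$, it follows that $\Psi_r>0$ on $(0,\rho]$. Then $\Delta\Psi\le1$, so
\begin{equation}\label{Psi}
0<\Psi_r\le r/6,\qquad 0<\Psi\le r^2/12.
\end{equation}

Let $p=\Psi(\rho)$, and let $e_1,e\in(0,p)$ be the averages of $\Psi$ with the weights $u$ and $u^2$. Since $\mathcal Lu=u^2$, Green's formula for $u$ and $\Psi$ gives
\begin{equation}\label{p}
p=\eta-(1-\eta)e,\qquad\text{that is,}\qquad 1-p=(1-\eta)(1+e).
\end{equation}
Hence $w(\rho)=-\xi b$ with $\xi=(1-e)/2>0$, and $(2a+1)\partial_a\log\rho=-\xi$.

Differentiating the Pohozaev identity in $a$ gives $2\int uw=-\kappa\xi b^2X^2$. Inserting the formula for $w$, we obtain
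\begin{equation}\label{I}
1-\kappa\xi=I:=\frac{\eta(1-e_1)}{1-\eta},\qquad d=\frac{2\iota}{1-e},\quad\text{where }\iota:=I-e.
\end{equation}
From $e_1,e\le p$ and \eqref{p} we deduce
\begin{equation}\label{iota}
d/2\ge\iota\ge p\ge\eta/(2-\eta)>0.
\end{equation}
In particular $\eta$ is increasing in $\rho$.

\smallskip
\emph{Step 2: first order bounds.} Let $\sigma_1=\int r^2u/(bX^2)$ and $\sigma_2=\int r^2u^2/\int u^2$. Testing \eqref{ivp} with $r^2$, and then using \eqref{Psi} in \eqref{I}, we get
\begin{equation}\label{eta}
12\eta=X-\sigma_1-(1-\eta)\sigma_2,\qquad 12\iota\ge\frac{X-2\sigma_1}{1-\eta}-2\sigma_2.
\end{equation}
Since $r^5|u_r|$ increases, $u\le\frac b4(\rho^4/r^4-1)$. Therefore $\sigma_1\le X^2/32$. Also, the fraction of $\int u^2$ carried by $\{r^2>zX\}$ is at most $\frac X{16}(\frac1z+2z-\frac{z^3}3-\frac83)$. So, for every $z_0\in(0,1)$,
\[
\frac{\sigma_2}X\le z_0+\frac X{16}\int_{z_0}^1\Big(\frac1z+2z-\frac{z^3}3-\frac83\Big)dz.
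\]
This shows that $\eta=X/12+o(X)$. With $z_0=0.075$ it gives $\sigma_2\le X(0.075+0.065X)$.

If $X\le1.44$, then $\sigma_2\le0.17X$, and \eqref{eta} yields $X/16\le\eta\le X/12$ and $\iota\ge0.055X$. So $0.11X\le d\le2I\le0.19X$.

At $X=1.44$, \eqref{eta} gives $\eta\ge0.096$. Hence $b\le1.81$ for $X\ge1.44$. For $1.44\le X\le3$ it then gives
\[
6d\ge12\iota\ge X(0.956-0.2X)\ge0.96.
\]
At $X=3$ it gives $\eta\ge0.159$, so $d\ge0.17$ for $X\ge3$ by \eqref{iota}.

\smallskip
\emph{Step 3: the bound on $K$.} Set $y=r^2u$, $W=r^2w$, $V=s-4+2y$, $t_1=\log\rho$ and $\beta=y_t(t_1)=-bX$. Then
\[
y_{tt}+(s-4)y+y^2=0,\qquad W_{tt}+VW=0,\qquad W-y_t=s(1-\Psi).
\]
Let $Y=-W/\xi$ and $Z$ be the first and second derivatives of $y$ with respect to the parameter $t_1$. Then $(Y_tZ-YZ_t)_t=2Y^3$. Differentiating $y(t_1)=0$ and $y_t(t_1)=\beta$ twice, we find at $t_1$
\[
Y=-\beta,\quad Y_t=\kappa\beta,\quad Z=-2\kappa\beta,\quad Z_t=(\kappa^2+\rho\kappa_\rho-X+4)\beta.
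\]
Therefore $2\int_{-\infty}^{t_1}W^3dt=\xi^3\beta^2K$.

On the other hand, using $y_{ttt}=-Vy_t-2sy$ one checks that
\begin{multline*}
\Big(3(W_t^2+VW^2)+3(y_{ttt}W-y_{tt}W_t)+y_{tt}^2+Vy_t^2+4syy_t-4sy^2\Big)_t\\
=2W^3-2(W-y_t)^3+6s(W-y_t)^2-8sy^2-12syW.
\end{multline*}
We integrate this up to $t_1$, recalling that $\int u^2=\beta^2/2$ and $\int uw=-\kappa\xi\beta^2/2$. The result is
\begin{equation}\label{K}
\xi^3K=3(I^2-e^2)+\frac X4(1+3e^2)+\frac X{6b^2}\big\langle-4+6\Psi-2\Psi^3\big\rangle,
\end{equation}
where $\langle\cdot\rangle$ is the average with respect to $r^5dr$.

By \eqref{Psi}, $\langle p-\Psi\rangle\le X/48$. So the average in \eqref{K} is at least $-2(1-p)^2(2+p)-X/8$. By \eqref{p},
\[
\xi^3K\ge3\iota^2+6\iota e+\frac X4(1+3e^2)-X(1+e)^2\Gamma,\qquad\Gamma=\frac{2+p}{12}+\frac X{192(1-p)^2}.
\]
Let $X\le1.44$. Then $p\le0.12$, $\Gamma\le0.187$ and $\iota\ge\max(p,0.055X)$. The terms without $e$ sum to at least
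\[
\frac X{12}+\iota\Big(3\iota-\frac X{12}\Big)-\frac{X^2}{192(0.88)^2}\ge\frac X{12}-0.00224X^2\ge0.08X.
\]
The terms with $e$ sum to at least $e(6\iota-2X\Gamma)\ge-0.08Xe$. Hence $\xi^3K\ge0.08X(1-e)$, and so $K\ge0.64X$.
\end{proof}

\section{The other nodal zones}\label{s4}

The aim of this section is the following result.

\begin{proposition}\label{key}
Let $m\ge2$. If $\la_m'(a)=0$, then $\la_m''(a)>0$.
\end{proposition}

\subsection{Setting and variational equations}
For $r\ge\rho$ write $u=-r^{-2}\sqrt g\,v(\theta)$, and let $\theta_1=\theta(\rho)$. By \eqref{erm},
\[
v''+v+G|v|v=0,\qquad v(\theta_1)=0,\quad v'(\theta_1)=j_1:=bX\sqrt{g(\rho)}.
\]
Put $v=A\sin\psi$ and $v'=A\cos\psi$, with $A>0$ and $\psi(\theta_1)=0$. Set
\[
n=GA|\sin\psi|^3,\qquad j=A\sqrt{1+\tfrac23n},\qquad P=\frac n{1+\frac23n}.
\]
Thus $j^2=v'^2+v^2+\frac23G|v|^3$, and
\begin{equation}\label{sys}
\psi'=1+n,\qquad(\log j)'=-\tfrac13P\ell,\qquad n\sqrt{1+\tfrac23n}=Gj|\sin\psi|^3.
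\end{equation}
In particular $P\le Gj$. We also define
\[
L(\theta)=\int_{\theta_1}^\theta P\ell\,d\theta=3\log\frac{j_1}{j(\theta)}.
\]

With $\psi$ as independent variable, \eqref{sys} is a system for $(\theta,j)$ whose right side is smooth in $(\theta,j)$. A dot denotes the derivative with respect to the parameter $\theta_1$ at fixed $\psi$, and $\tau=\dot\theta$. The zero $R_m$ corresponds to $\psi=(m-1)\pi$. So Proposition \ref{key} follows if we show that
\begin{equation}\label{goal}
\ddot\theta>0\quad\text{at every zero of }\tau.
\end{equation}

Where $\tau\ne0$, let $\partial f=\dot f/\tau$ and
\[
x=\partial\log j,\qquad\nu=x-\ell,\qquad E=-\frac{\partial^2j}j=-\partial x-x^2.
\]
The quantity $\Omega=j^2\tau^3E=j(\dot j\ddot\theta-\tau\ddot j)$ is continuous also at the zeros of $\tau$. We abbreviate
\[
\fe=\frac{3+2n}{3+3n},\qquad\fc=\fe^2,\qquad\ff=\fc(9\fe^2-10\fe+2).
\]

\begin{lemma}\label{var}
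Along the solution we have
\begin{gather*}
\tau'=-P\fc\,(\dot j/j-\ell\tau),\qquad x'=PT,\\
E'=-P\big(S-(3\fc\nu+\tfrac23\ell)E\big),\qquad\Omega'=-Pj^2\tau^3S,
\end{gather*}
where $T=\fc\nu^2+\frac23\ell\nu+\frac13\fa\ell^2$ and
\[
S=-(\fc-\ff)\nu^3-(2\fc+\tfrac23)\ell\nu^2-\big(3\fc(1-\fa)+\tfrac23\fa\big)\ell^2\nu-\tfrac13(2+\fb-4\fa)\ell^3.
\]
Moreover $S<0$ whenever $\nu\ge0$.
\end{lemma}

\begin{proof}
Let $D=d/d\psi$ and $\fm=P/(1+n)=15-9\fe-6/\fe$. Then $D\theta=3\fe-2$ and $D\log j=-\frac13\fm\ell$. The last relation in \eqref{sys} gives $\partial n=\fe n\nu$. Hence
\[
\partial(3\fe-2)=-\fm\fc\nu,\qquad\partial\fm=\fm(3\fc-2)\nu,\qquad\partial(\fm\fc)=\fm\ff\nu.
\]
The first of these is the equation for $\tau$, and it shows that $D\partial=\partial D+\fm\fc\nu\,\partial$. Applying this rule to $\log j$ gives $Dx=\fm T$. Applying it to $x$ gives
\begin{multline*}
-\frac{DE}\fm=\ff\nu^3+(3\fc-2)\nu\big(\tfrac23\ell\nu+\tfrac13\fa\ell^2\big)+\big(2\fc\nu+\tfrac23\ell\big)(\partial x+\fa\ell^2)\\
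-\tfrac23\fa\ell^2\nu-\tfrac13\fb\ell^3+\fc\nu\,\partial x+2xT.
\end{multline*}
Substituting $\partial x=-E-x^2$ and $x=\nu+\ell$, we obtain the equation for $E$, and then the one for $\Omega$.

Finally $\fc-\ff=\fc(1-\fe)(9\fe-1)\ge0$. By Lemma \ref{bes}, $\fa<1$ and $2+\fb-4\fa\ge1.84-2.8\fa>0$. So $S<0$ for $\nu\ge0$.
\end{proof}

At $\theta_1$ we have $\tau=1$ and
\begin{equation}\label{k}
x(\theta_1)=kg(\rho),\qquad k:=\kappa-\om(\rho)=2-\om(\rho)-d.
\end{equation}
Since $k<\frac32<5\om$, we start with $\nu<0$. At a zero of $\nu$ we have $\nu'=\fa\ell^2(1+P/3)>0$.

Now let $\theta_*$ be a zero of $\tau$. The pair $(\tau,\dot j)$ is a nontrivial solution of a linear system, so $\dot j(\theta_*)\ne0$. By the equation for $\tau$, this zero is isolated. Moreover $x\to+\infty$ as $\theta\uparrow\theta_*$, and $x\to-\infty$ as $\theta\downarrow\theta_*$.

Consequently there is exactly one point $\theta_c$ with $x=\ell$ between $\theta_*$ and the previous zero of $\tau$ (or $\theta_1$, if there is none). We call it the \emph{crossing point} of $\theta_*$, and denote its radius by $r_c$. On that interval, $\nu<0$ before $\theta_c$ and $\nu>0$ after it.

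Where $x\neq0$, the ratio $h=\ell/x$ satisfies
\begin{equation}\label{h}
h'=-\ell(\fa h+P\ft),\qquad\ft:=T/x^2\le1-\tfrac43h+\tfrac{13}{24}h^2.
\end{equation}

\begin{lemma}\label{thr}
If $r_c\ge1.2$, then $j\ell^2\ge15.46$ at $\theta_c$.
\end{lemma}

\begin{proof}
On $[\theta_c,\theta_*)$ we have $0<h\le1$. Let $Z=33/(4jx^2)$ and $z=h(1-\frac7{15}h)$. Near $\theta_*$ we have $Z=O(h^2)$, so $Z<z$ there.

At a point where $Z=z$, Lemma \ref{bes}(iii) gives $P\le Gj\le\fa h/(1-\frac7{15}h)$. At such a point \eqref{sys} and \eqref{h} give
\[
\frac{(Z-z)'}\ell=\fa h\big(1-\tfrac{14}{15}h\big)-P\Big(\ft-\tfrac h3\big(1-\tfrac7{15}h\big)\Big).
\]
This is positive, because
\[
\big(1-\tfrac7{15}h\big)\big(1-\tfrac35h\big)-\ft\ge h\big(\tfrac4{15}-\tfrac{157}{600}h\big)>0.
\]
Hence $Z<z$ on all of $[\theta_c,\theta_*)$. At $\theta_c$ this reads $j\ell^2>\frac{33}4\cdot\frac{15}8>15.46$.
\end{proof}

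We shall also need bounds in the second nodal zone. Set
\[
U=1-\frac{\rho^4}{r^4},\qquad\fz=\frac{U_t}U=\frac{4(1-U)}U,\qquad\mathcal I(s)=\int_X^sU^2ds=s-\frac83X+\frac{2X^2}s-\frac{X^4}{3s^3},
\]
and $\mathcal E=e^{-\mathcal I/12.8}$.

\begin{lemma}\label{second}
We have $|u|\le\frac12U\mathcal E$ on $(\rho,R_2)$, and $R_2>\rho+2.56$. For $\rho<r\le2.5$,
\[
\sigma:=2+\frac{u_t}u\ge\sigma_0+\fz,\qquad\sigma_0=\begin{cases}2-0.2955s&\text{if }s\le4,\\2.373-0.389s&\text{if }s>4.\end{cases}
\]
\end{lemma}

\begin{proof}
The function $\zeta=-(\log(|u|/U))_t$ vanishes at $\rho$ and solves
\[
\zeta_t=\zeta^2-(4+2\fz)\zeta+s(1+|u|).
\]
Since $U(16-10U)\le6.4$, we get $(r^4U^2\zeta)_t\ge r^6U^2\ge(r^6U^4)_t/6.4$. So $\zeta\ge sU^2/6.4$. As $|u|/U\to b/4<\frac12$ at $\rho$, the bound on $|u|$ follows. Sturm comparison for $r^{5/2}u$ then gives $R_2-\rho\ge\pi\sqrt{2/3}>2.56$.

Next, $\zeta_t\le\zeta^2-4\zeta+\frac32s$. For $s\le6.5$ the function $13s/(52-2s)$ satisfies the opposite inequality, so it bounds $\zeta$ from above. It is convex, and we bound it by its chords on $[0,4]$ and $[4,6.25]$. Since $\sigma=2+\fz-\zeta$, the proof is complete.
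\end{proof}

\subsection{The case $\rho\ge1.2$}

\begin{lemma}\label{large}
If $\rho\ge1.2$, then $\tau$ has no zeros.
\end{lemma}

\begin{proof}
Choose a row of the following table with $\rho\in[\rho_-,\rho_+]$. A subscript $-$ denotes evaluation at $\rho_-$.
\[
\begin{array}{c|ccccc|c}
[\rho_-,\rho_+]&x_0&\bar\jmath&\ell_0&M&\bar\vp&\text{bound in \eqref{excl}}\\\hline
{[1.2,1.3]}&1.222&4.40&1.87&0.265&0.992&1.84\\
{[1.3,1.5]}&1.132&4.91&1.77&0.279&1.094&1.66\\
{[1.5,2]}&0.979&6.46&1.54&0.307&1.313&1.42\\
{[2,3]}&0.720&10.46&1.21&0.366&1.880&1.00\\
{[3,5.14]}&0.466&23.5&0.80&0.440&2.429&0.70
\end{array}
\]
By \eqref{tab}, Lemma \ref{bes} and Proposition \ref{first}(i), the entries have these properties.
\begin{itemize}
\item $x(\theta_1)\le(1.84-\om_-)g_-\le x_0$.
\item $j_1\le1.81\rho_+^2\sqrt{g(\rho_+)}\le\bar\jmath$. In the last row we use that $rg$ is decreasing.
\item $\bar\jmath\,\ell_0^2<15.46$, and $\ell(R_2)\le4.38/(\rho_-+2.56)<\ell_0$.
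\item $\sin^2\phi\,(\cos\phi-x_0\sin\phi)\le M^2$ on $[0,\frac\pi2]$. The maximum is $z^2/(3\sqrt{1+z^2})$, where $2z=\sqrt{9x_0^2+8}-3x_0$.
\item $\vp\ge\bar\vp$ at $\theta=\theta_-+M$. This follows from concavity and linear interpolation in \eqref{tab}, and in the last row from monotonicity.
\end{itemize}

Suppose that $\tau$ has a first zero, with crossing point $\theta_c$. By Lemma \ref{thr}, $\ell(\theta_c)>\ell_0$. So $\theta_c$ lies in the second nodal zone.

Embed $v$ in another family of solutions, vanishing at a variable point $\theta_1$, for which $x(\theta_1)=x_0$. Lemma \ref{var} applies to this family too, and solutions of the Riccati equation $x'=PT$ are ordered. So the new $x$ first meets $\ell$ at some $\bar\theta\in(\theta_1,\theta_c]$, and $\bar\ell:=\ell(\bar\theta)>\ell_0$. From now on dots refer to the new family. Note that $\tau>0$ on $[\theta_1,\bar\theta]$.

Let $w$ be the derivative of $v$ with respect to $\theta_1$ at fixed $\theta$, and let $\alpha=\dot A/A$. Then
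\[
w''+(1+2Gv)w=0,\qquad w=\alpha v-\tau v',\qquad w'=\alpha v'-\tau v''.
\]
Consider
\[
q=vw'-v'w=\tau(v'^2-vv''),\qquad H=v'w'-v''w=\alpha(v'^2-vv'').
\]
They satisfy $q'=-Gv^2w$ and $H'=-\ell Gv^2w$. At $\theta_1$ we have $q=j_1^2$ and $H=x_0j_1^2$. At $\bar\theta$ we have $\dot n=0$, that is, $\alpha=\bar\ell\tau$. Hence
\[
j_1^2(\bar\ell-x_0)=\int_{\theta_1}^{\bar\theta}(\ell-\bar\ell)\,G\,v^2(-w)\,d\theta.
\]

Since $q>0$, the ratio $w/v$ increases, so $w<0$ only on an initial interval. There Sturm comparison gives, with $\phi=\theta-\theta_1$,
\[
v\le j_1\sin\phi,\qquad -w\le j_1(\cos\phi-x_0\sin\phi).
\]
So $-v^2w\le j_1^3\min(\phi^2,M^2)$. Using $\ell G=-G'$ and integrating by parts, we get
\[
\bar\ell\le x_0+\bar\jmath\Big(1-\frac{\ell_0}{\ell_-}\Big)\int_0^M2\phi\,G(\theta_-+\phi)\,d\phi.
\]

Let $l$ be the affine function with $l(0)=\vp_-$ and $l(M)=\bar\vp$. Then $G(\theta_-+\phi)\le l^{-5/2}$ by concavity, and $\int_0^M2\phi\,l^{-3}d\phi=M^2/(\vp_-\bar\vp^2)$. By H\"older's inequality,
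\begin{equation}\label{excl}
\bar\ell\le x_0+\bar\jmath\Big(1-\frac{\ell_0}{\ell_-}\Big)M^2(\vp_-\bar\vp^2)^{-5/6}.
\end{equation}
The right side is at most the last entry of the row, which is less than $\ell_0$. This is a contradiction.
\end{proof}

\subsection{The case $\rho\le1.2$}
In this range Lemma \ref{bes}(iv) and Proposition \ref{first}(ii) give
\begin{equation}\label{kb}
0<k\le X(0.515-0.125X).
\end{equation}
In particular $j_1$ increases with $\rho$, so $j_1\le1.81\cdot1.44\sqrt{g(1.2)}\le4.16$.

\begin{lemma}\label{Lb}
If $\rho\le1.2$, then $n\le\frac34$ on $[\theta_1,\infty)$, and $L(\theta_c)\le1.18-0.36X$ at every crossing point.
\end{lemma}

\begin{proof}
For $r\ge2.5$ we have $n\sqrt{1+2n/3}\le4.16\,G\le0.9$, so $n\le\frac34$. If $r_c\ge2.5$, then $\ell(\theta_c)\le2.149$, and Lemma \ref{thr} gives
\[
L(\theta_c)\le3\log\frac{4.16\cdot2.149^2}{15.46}<0.66<1.18-0.36X.
\]

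It remains to consider $\rho<r\le2.5$. Since $\cot\psi=g(\sigma+\om)$,
\[
n=\frac{s|u|}{\Lambda},\qquad P=\frac{s|u|}{\Lambda+\frac23s|u|},\qquad\Lambda:=(\sigma+\om)^2+\vp^2.
\]
By \eqref{tab} and Lemma \ref{bes}(i),
\begin{align*}
\vp\ge0.306s,&\quad0.933\le\om\le1.165&&\text{for }2.25\le s\le4,\\
\vp\ge0.295s,&\quad0.794\le\om\le0.934&&\text{for }4\le s\le6.25.
\end{align*}
We now use Lemma \ref{second}. For $s\le4$ we have $\Lambda\ge3$ and $s|u|\le2$. For $4<s\le6.25$ we have
\[
\Lambda\ge(3.167-0.389s)^2+(0.295s)^2\ge3.66,\qquad 2s|u|\le se^{-(s-3.84)/12.8}\le5.18.
\]
In both cases $n\le\frac34$.

We claim that
\begin{equation}\label{wt}
(\sigma_0+\om)^2+\vp^2+\tfrac s5-\tfrac{16}3\om\ge0\qquad\text{for }s\le6.25.
\end{equation}
For $s\le2.25$ this holds because $\sigma_0\ge\frac43$. For larger $s$ the left side is decreasing in $\om$. So it is at least
\begin{align*}
(3.165-0.2955s)^2+(0.306s)^2+0.2s-6.214&\ge0.01&&\text{on }[2.25,4],\\
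(3.307-0.389s)^2+(0.295s)^2+0.2s-4.982&\ge0.04&&\text{on }(4,6.25].
\end{align*}
This proves \eqref{wt}.

We also have $2(\sigma_0+\om)-\frac s{20}\ge\frac43\om$, $U\ge1-\fz/4$ and $1/U=1+\fz/4$. Hence \eqref{wt} implies $\Lambda+sU/5\ge16\om/(3U)$. Since $\mathcal E\ge e^{-6.25/12.8}>\frac35$, we obtain
\[
P\le\frac{\frac12sU\mathcal E}{\Lambda+\frac13sU\mathcal E}\le\frac{3sU^2\mathcal E}{32\om}.
\]
As $\ell\,d\theta=\frac{5\om}{2s}ds$, it follows that $L\le3(1-\mathcal E)$ for $r\le2.5$.

Finally $\mathcal I(6.25)\le6.25-2.2X$. Bounding $1-e^{-z}$ by its tangent at $z=0.35$, we get $L\le1.18-0.36X$.
\end{proof}

\begin{lemma}\label{one}
If $\rho\le1.2$, then $\tau$ has at most one zero.
\end{lemma}

\begin{proof}
Suppose there is a second zero, with crossing point $\theta_c$. Between the first zero and $\theta_c$, the function $x$ goes from $-\infty$ to a positive value. Up to the first point where $x=0$, the function $\chi=-h$ runs from $0$ to $+\infty$. By \eqref{h}, $\chi'\le L'(1+\frac34\chi)^2$. So $L(\theta_c)\ge\frac43$, which contradicts Lemma \ref{Lb}.
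\end{proof}

The next lemma controls the normalized concavity $\e=E/x^2$.

\begin{lemma}\label{eps}
At points where $n\le\frac34$, $0<x\le\ell$ and $\e\ge0$, we have $-\e'\le\frac59(\e+\frac54)^2L'$.
\end{lemma}

\begin{proof}
By Lemma \ref{var}, $-\e'=L'\mathcal R$, where
\[
\mathcal R=\frac{S+\e x\big(2T-x(3\fc\nu+\frac23\ell)\big)}{\ell x^2}=-A_2h^2+A_1h-A_0-\frac{\fc-\ff+\e\fc}h
\]
and
\begin{align*}
A_2&=\ff-2\fc+\tfrac43+\fa(3\fc-2)+\tfrac13\fb,\\
A_1&=3\ff-2\fc+\tfrac43+\fa(3\fc-\tfrac23)+\e(2\fc-\tfrac43+\tfrac23\fa),\\
A_0&=3\ff-\fc+\tfrac23+\e(\fc-\tfrac23).
\end{align*}

Since $\nu\le0$, $\mathcal R$ is nonincreasing in $\ff$ and in $\fb$. We have $\frac{36}{49}\le\fc\le1$. On this interval $\ff=9\fc^2-10\fc^{3/2}+2\fc$ is convex, and its tangent at $\frac{36}{49}$ shows that $\ff\ge2.36\fc-1.704$.

We replace $\ff$ by this bound, $\fb$ by $\frac65\fa-\frac4{25}$, and then $1/h$ by its lower bound $\frac13-\frac h{36}$. The resulting majorant of $\mathcal R$ is affine in $\fc$ and in $\fa$ separately. So it is enough to consider the four extreme pairs. For each of them the majorant is a concave quadratic in $h$, whose maximum is bounded as follows:
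\[
\begin{array}{c|cc}
&\fa=2/5&\fa=5/8\\\hline
\fc=36/49&0.80+1.21\e+0.55\e^2&0.75+0.92\e+0.38\e^2\\
\fc=1&0.79+1.51\e+0.47\e^2&0.62+1.24\e+0.39\e^2
\end{array}
\]
Each entry is at most $\frac59(\e+\frac54)^2$ for $\e\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We prove \eqref{goal}. Let $\theta_*$ be a zero of $\tau$, with crossing point $\theta_c$. By Lemmas \ref{large} and \ref{one}, $\rho<1.2$ and $\tau>0$ on $[\theta_1,\theta_*)$. Therefore $\dot j(\theta_*)>0$.

Suppose that $\ddot\theta\le0$ at $\theta_*$. Then $\Omega(\theta_*)\le0$. By Lemma \ref{var}, $\Omega'\ge0$ on $(\theta_c,\theta_*)$. So $\e(\theta_c)\le0$.

On $[\theta_1,\theta_c]$ we have $x>0$. Indeed $x(\theta_1)>0$ by \eqref{kb}, and $T=(\fc-\frac23+\frac\fa3)\ell^2>0$ when $x=0$. So Lemmas \ref{Lb} and \ref{eps} give
\[
\frac1{\max(\e(\theta_1),0)+\frac54}\ge\frac45-\frac59(1.18-0.36X)=\frac{13+18X}{90}.
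\]
Using the tangent at $X=1$ of the concave function below, we deduce
\begin{equation}\label{e1}
(2+\e(\theta_1))X\le\frac34X+\frac{90X}{13+18X}\le1.69+1.97X.
\end{equation}

On the other hand, differentiating \eqref{k} gives $\e(\theta_1)k^2=-\rho k_\rho+2\om k-k^2$. By \eqref{erm} this is the same as
\[
K=(2+\e(\theta_1))k^2+\vp(\rho)^2.
\]
By \eqref{kb}, \eqref{e1} and Lemma \ref{bes}(iv),
\[
K/X\le Q(X):=(1.69+1.97X)(0.515-0.125X)^2+0.075X.
\]
We have $Q(1)<0.632$, $|Q_X(1)|<0.018$, and $Q_{XX}\le-0.18$ on $[0,1.44]$. Hence $Q<0.633$ on this interval. This contradicts the bound $K\ge0.64X$ of Proposition \ref{first}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s5}

We first describe the end of the branch.

\begin{lemma}\label{end}
Let $m\ge2$. As $a\to\infty$, that is, as $X\to0$,
\[
\la_m(a)=\la_{m-1}\big(\tfrac12+\tfrac X6\big)+o(X).
\]
\end{lemma}

\begin{proof}
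Let $f(u)=u+|u|u$, $\hat u=u(\cdot\,;\frac12+\frac X6)$ and $z=\frac b4\rho^4/r^4$. Define
\[
F=f(\hat u)\ \text{ on }(0,\rho),\qquad F=f(\hat u)-f(\hat u-z)\ \text{ on }(\rho,1).
\]
Then $|F|\le C\min(1,\rho^4/r^4)$. By dominated convergence,
\[
\frac1X\int_0^1rF\,dr\to\frac38+\int_1^\infty\Big(\xi^{-3}-\frac14\xi^{-7}\Big)d\xi=\frac56.
\]

Let $\Theta=-u-\hat u+z$ on $[\rho,1]$, where $|u|\le\frac12$ by Lemma \ref{second}. We write the integral equation of $-u$ starting from $\rho$, and subtract that of $\hat u$ starting from $0$. This gives
\[
\Theta(r)=\frac b4-\frac12-\frac X6+\frac14\int_0^r\Big(\xi-\frac{\xi^5}{r^4}\Big)F\,d\xi+O\Big(\int_\rho^r\xi|\Theta|\,d\xi\Big).
\]
By Proposition \ref{first}, $\frac b4-\frac12-\frac X6=-\frac5{24}X+o(X)$. So the terms of order $X$ cancel, and
\[
|\Theta(r)|\le o(X)+C\rho^4r^{-2}+C\int_\rho^r\xi|\Theta|\,d\xi.
\]

Gronwall's lemma gives $|\Theta|\le o(X)+C\rho^4r^{-2}$. Differentiating the integral equations then gives $\Theta_r(1)=o(X)$. So the Cauchy data of $-u$ and $\hat u$ at $r=1$ differ by $o(X)$. Neither function vanishes in $(\rho,1]$, and the later zeros are $C^1$ functions of these data. The lemma follows.
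\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We claim that $\la_i'(\frac12)<0$ for every $i\ge1$. For $i=1$ this was shown in Section \ref{s3}. Let $i\ge2$, and suppose that $\la_i'(\frac12)\ge0$. By Proposition \ref{key}, $\la_i'>0$ on $(\frac12,\infty)$. Lemma \ref{end} then gives
\[
\la_i(\tfrac12)<\lim_{a\to\infty}\la_i(a)=\la_{i-1}(\tfrac12),
\]
which is impossible.

Thus $\gamma:=-\la_{m-1}'(\frac12)>0$, and $u^{m-1}$ is nondegenerate. Let $a(\la)$ be the local inverse of $\la_{m-1}$ near $\frac12$. The solution $v_0$ to \eqref{v0} is the derivative at $\bar\la$ of $-\la u(\sqrt\la\,r;a(\la))$ with respect to $\la$. Therefore
\[
1+2v_0(0)=2\bar\la/\gamma>0.
\]

For a solution with $m$ nodal zones we have $\|u_\la\|_\infty=\la a$ and $\la r_\la^2=X$. If $\|u_\la\|_\infty\to\infty$, then $a\to\infty$. Lemma \ref{end} and \eqref{han} give
\begin{equation}\label{below}
\bar\la-\la=\frac\gamma6X(1+o(1)),\qquad a=\frac{1152}{X^2}(1+o(1)).
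\end{equation}
So $\la\to\bar\la$ from below, and \eqref{rates} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have $\la_m(0^+)=\mu_m>\bar\la$. By \eqref{below}, $\la_m(a)\to\bar\la$ from below as $a\to\infty$. So $\la_m$ attains its minimum $\la^*\in(0,\bar\la)$ at some $a^*$. By Proposition \ref{key}, $a^*$ is its only critical point, and $\la_m''(a^*)>0$.

Thus $\la_m$ decreases from $\mu_m$ to $\la^*$ on $(0,a^*]$, and increases from $\la^*$ to $\bar\la$ on $[a^*,\infty)$. This gives the number of solutions and their nondegeneracy.

The Morse index is the number of zeros of $\partial_au$ in $(0,R_m)$, and it is constant on each side of $a^*$. It is at least $m$ by Sturm comparison with $u$. It equals $m$ for small $a$, because the $(m+1)$-th radial eigenvalue of the linearized operator tends to $\mu_{m+1}-\mu_m>0$. At $a^*$ the value $\partial_au(R_m)$ changes sign, so the index changes by exactly one. Hence it is $m+1$ for $a>a^*$.
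\end{proof}

\end{document}
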